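\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip\noindent\keywordname\enspace\ignorespaces#1}

\begin{document}
\mainmatter
\title{A Short Proof of the Quadratic Lower Bound on the Compatibility of Multi-State Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Quadratic Lower Bound}
\institute{}
\maketitle

\begin{abstract}
Shutters, Vakati, and Fern\'andez-Baca proved that, for each $r\ge 2$, some set of $\lfloor\frac r2\rfloor\cdot\lceil\frac r2\rceil+1$ characters with $r$ states is incompatible although all of its proper subsets are compatible. We derive this theorem, and its counterpart for quartets, from one lemma with a two-paragraph proof: a minimally incompatible set of quartets remains so when a pair of labels is subdivided by a new label. The theorem follows by repeatedly subdividing two conflicting quartets. No characterization of compatibility is needed, and the only explicit trees have four leaves. Applied to a different starting set, the same lemma gives minimally incompatible sets of $(\frac12-o(1))n^2$ quartets over $n$ labels, which we show to be asymptotically the largest possible.
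\keywords{phylogenetics, perfect phylogeny, quartets, minimal incompatibility}
\end{abstract}

\section{Introduction}

The perfect phylogeny problem asks whether a set of characters is compatible, that is, whether all of them are convex on a single tree \cite{SempleSteel}. It is NP-complete in general \cite{BFW,Steel}. Call a set \emph{minimally incompatible} if it is incompatible and each of its proper subsets is compatible. Interest in the size of such sets comes from the following conjecture.

\begin{conjecture}\label{conjF}
For each $r$ there is a number $f(r)$ such that every incompatible set of $r$-state characters has an incompatible subset of size at most $f(r)$.
\end{conjecture}

Write $f(r)$ for the least such number, when there is one. It is classical that $f(2)=2$ \cite{Buneman}, and Lam, Gusfield, and Sridhar \cite{LGS} proved that $f(3)=3$. Meacham \cite{Meacham} obtained $f(r)\ge r$, and Habib and To \cite{HabibTo} obtained $f(4)\ge5$. Shutters, Vakati, and Fern\'andez-Baca \cite{SVF12,SVF13} then gave a quadratic bound. Later, van Iersel, Jones, and Kelk \cite{IJK} refuted Conjecture~\ref{conjF} for $r\ge8$, by a much longer argument that does not cover smaller $r$.

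This paper gives a short proof of the two central statements of \cite{SVF12}.
\begin{enumerate}
\item For each $r\ge2$, there is a minimally incompatible set of exactly $\lfloor\frac r2\rfloor\cdot\lceil\frac r2\rceil+1$ $r$-state characters.
\item For each $n\ge4$, there is a minimally incompatible set of exactly $\lfloor\frac{n-2}2\rfloor\cdot\lceil\frac{n-2}2\rceil+1$ quartets over $n$ labels.
\end{enumerate}

The earlier proofs write down a family of quartets and verify its two properties separately. In \cite{SVF12}, incompatibility comes from the quartet graph theorem of Gr\"unewald, Humphries, and Semple \cite{GHS} and an induction with several cases. Minimality comes from two families of explicit trees, one of which is checked in eight cases. The journal version \cite{SVF13} shortens the first part by using quartet inference rules, and retains the two families of trees.\footnote{The use of inference rules in \cite{SVF13}, and the cubic upper bound mentioned below, are reported from memory. No proof here depends on them.}

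We replace both verifications by Lemma~\ref{lemSub}, which enlarges an \emph{arbitrary} minimally incompatible set by one label. Compatibility then has to be checked directly only for a set of two quartets.

The sets we arrive at are those of \cite{SVF12}, and the passage from quartets to characters is also taken from there. The two ingredients of Lemma~\ref{lemSub} are familiar. One is the standard rule that $az|cd$ and $zb|cd$ imply $ab|cd$ (see Dekker \cite{Dekker}). The other is the replacement of a leaf by two sibling leaves. Dowden \cite{Dowden} used both in an inductive construction of particular minimal definitive quartet sets of linear size. Our contribution is the observation that together they preserve minimal incompatibility with no further hypothesis. We know of no earlier statement of this.

The proof is complete at the end of Section~\ref{secQ}. Section~\ref{secMax} is a supplement, which uses the lemma to determine the asymptotic maximum size of a minimally incompatible set of quartets. The bounds given in \cite{SVF13} are $\Omega(n^2)$ and $O(n^3)$.

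\section{Preliminaries}

\subsection{Unrooted Phylogenetic Trees}

A \emph{tree} on a finite label set $L$ has no vertex of degree two, and its leaves are identified with the elements of $L$. We write $T[a,b]$ for the path between the leaves $a$ and $b$ of $T$, and $ab$ for the unordered pair $\{a,b\}$.

A \emph{quartet} $ab|cd$ over $L$ is an unordered pair of two disjoint pairs of labels. A tree $T$ \emph{displays} it if $T[a,b]$ and $T[c,d]$ have no common vertex. A set of quartets is \emph{compatible} if one tree displays all of its members. Additional leaves are immaterial: deleting a leaf, and suppressing any resulting vertex of degree two, does not change which quartets on the other labels are displayed.

\subsection{Multi-State Characters}

An \emph{$r$-state character} on $L$ is a partition of $L$ into at most $r$ parts, its \emph{states}. It is \emph{convex} on a tree $T$ on $L$ if the minimal subtrees spanning its states are pairwise vertex-disjoint. A set of characters is \emph{compatible} if all are convex on one tree.

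For a quartet $q=ab|cd$ over $L$, let $\chi_q$ be the character whose states are $ab$, $cd$, and the singletons of the remaining labels. It has $|L|-2$ states, and it determines $q$.

\begin{lemma}\label{lemChar}
The character $\chi_q$ is convex on a tree $T$ on $L$ if and only if $T$ displays $q$.
\end{lemma}
\begin{proof}
A singleton state spans a leaf, and a leaf lies on no path between two other leaves. So convexity requires only that $T[a,b]$ and $T[c,d]$ be disjoint. \qed
\end{proof}

\section{Compatibility of Quartets}\label{secQ}

Let $Q$ be a set of quartets over $L$, and let $ab$ be a pair of labels. To \emph{subdivide} $ab$, take a new label $z$ and replace each quartet of the form $ab|cd$ in $Q$ by the two quartets $az|cd$ and $zb|cd$. All other quartets are kept. For example, subdividing $ab$ turns $\{ab|cd,\ ac|bd\}$ into $\{az|cd,\ zb|cd,\ ac|bd\}$.

\begin{lemma}\label{lemSub}
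If $Q$ is minimally incompatible, then so is the set $Q'$ obtained from it by subdividing a pair $ab$.
\end{lemma}
\begin{proof}
In any tree, $T[a,b]\subseteq T[a,z]\cup T[z,b]$. A tree displaying $Q'$ would therefore display $Q$, so $Q'$ is incompatible.

Let $q'\in Q'$, and let $q\in Q$ be the quartet it came from (possibly $q=q'$). By the symmetry between $a$ and $b$, we may assume that $q'$ is not of the form $zb|cd$. Take a tree on $L$ displaying $Q\setminus\{q\}$, and turn its leaf $b$ into the parent of two new leaves, labeled $b$ and $z$. The new tree still displays $Q\setminus\{q\}$. Since $b$ and $z$ are its only two leaves at that parent, it displays every $zb|cd$, and it displays $az|cd$ whenever it displays $ab|cd$. Hence it displays $Q'\setminus\{q'\}$. \qed
\end{proof}

\begin{theorem}\label{thmQ}
For each $n\ge4$, there is a minimally incompatible set of exactly $\lfloor\frac{n-2}2\rfloor\cdot\lceil\frac{n-2}2\rceil+1$ quartets over $n$ labels.
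\end{theorem}
\begin{proof}
The set $\{ab|cd,\ ac|bd\}$ is minimally incompatible. Indeed, each member is displayed by a four-leaf tree, and if $T[a,b]$ and $T[c,d]$ are disjoint, then the path joining them lies in both $T[a,c]$ and $T[b,d]$.

Regard $ab$ and $cd$ as one-edge paths $A$ and $B$ whose vertices are labels. Our set is then
\[
\{ac|bd\}\ \cup\ \{\,e|e' : e \text{ is an edge of } A,\ e' \text{ is an edge of } B\,\}.
\]
Subdividing an edge of $A$ or $B$ gives a set of the same form, with that path one edge longer. Repeat until $A$ has $\lfloor\frac{n-2}2\rfloor$ edges and $B$ has $\lceil\frac{n-2}2\rceil$ edges. The resulting set has $n$ labels and the required size, and it is minimally incompatible by Lemma~\ref{lemSub}. \qed
\end{proof}

\begin{theorem}\label{thmC}
For each $r\ge2$, there is a minimally incompatible set of exactly $\lfloor\frac r2\rfloor\cdot\lceil\frac r2\rceil+1$ $r$-state characters.
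\end{theorem}
\begin{proof}
Take the set $Q$ of Theorem~\ref{thmQ} with $n=r+2$. The characters $\chi_q$ for $q\in Q$ are distinct and have $r$ states. By Lemma~\ref{lemChar}, a set of them is compatible exactly when the corresponding subset of $Q$ is. \qed
\end{proof}

\begin{corollary}
Whenever $f(r)$ exists, it is at least $\lfloor\frac r2\rfloor\cdot\lceil\frac r2\rceil+1$.
\end{corollary}

\section{Larger Sets of Quartets}\label{secMax}

The conclusion of \cite{SVF12} raises the possibility that Theorem~\ref{thmQ} is optimal. Subdividing $k$ pairs instead of two shows that it is not. We first need a suitable starting set.

\begin{lemma}\label{lemSeed}
For each $k\ge2$, there is a minimally incompatible set $S$ of quartets over $4k+2$ labels, together with $k$ disjoint pairs of labels, any two of which form a quartet in $S$.
\end{lemma}
\begin{proof}
Let $N=4k+2$, take the labels to be the integers modulo $N$, and put $e_i=\{i,i+1\}$. Call the numbers $2$ and $1,3,5,\dots,2k-1$ \emph{allowed}. Let $S$ consist of all $e_i|e_j$, $i\ne j$, for which the cyclic distance between $i$ and $j$ is not allowed. Any two of $e_0,e_4,\dots,e_{4k-4}$ form a quartet in $S$. Given a tree, write $P_i$ for the path between the leaves in $e_i$.

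Suppose that a tree displays $S$. Choose $0\le i<j<N$ such that $P_i$ meets $P_j$ and $j-i\ge N/2$, with $j-i$ least. Such a choice exists because $P_0$ meets $P_{N-1}$. The subtree $P_{i+1}\cup\dots\cup P_{j-1}$ meets both $P_i$ and $P_j$. Three pairwise intersecting subtrees of a tree have a common vertex, so some $P_h$ with $i<h<j$ meets both. By the choice of $i$ and $j$, the numbers $h-i$, $j-h$, and $N-(j-i)$ are at most $N/2$. They are thus cyclic distances between indices of intersecting paths, and so are allowed. Their sum $N$ is even, so one of them is $2$. This gives $N\le 2+2(2k-1)=4k$, a contradiction.

Now let $e_i|e_j\in S$, and consider a convex polygon whose vertices are the integers modulo $N$. Each of the two arcs from $i$ to $j$ has length $2k+1$ or an even length between $4$ and $4k-2$. Either length is a sum of two allowed numbers, and each allowed number other than $1$ is a sum of two smaller ones. Splitting the arcs recursively gives a triangulation in which $ij$ is the only diagonal whose cyclic length is not allowed.

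Form the dual tree, with a vertex for each triangle and a leaf $h$ for the side from $h-1$ to $h$. The interior vertices of $P_h$ are the triangles having $h$ as a corner. So two of these paths meet only if their indices are joined by a side or a diagonal of the triangulation. Hence the tree displays $S\setminus\{e_i|e_j\}$. \qed
\end{proof}

In polygon terms, $S$ comes from a minimal set of diagonals meeting every triangulation. Garber, Keller, Nissenbaum, and Aviram \cite{GKNA} studied such sets and constructed examples with $N^2/2-O(N\log N)$ diagonals. The elementary example above keeps our argument self-contained.

\begin{theorem}\label{thmMax}
The largest size $M(n)$ of a minimally incompatible set of quartets over $n$ labels satisfies $\frac12n^2-O(n^{3/2})\le M(n)\le\binom n2$.
\end{theorem}
\begin{proof}
For large $n$, take $S$ from Lemma~\ref{lemSeed} with $k=\lfloor\sqrt n\rfloor$. Subdivide its $k$ pairs into paths, as evenly as possible, until there are $n$ labels. Each path has at least $(n-4k-2)/k$ edges, and any two edges on different paths form a quartet of the resulting set. By Lemma~\ref{lemSub},
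\[
M(n)\ \ge\ \binom k2\Big(\frac{n-4k-2}{k}\Big)^2\ =\ \tfrac12n^2-O(n^{3/2}).
\]

For the upper bound, let $Q$ be minimally incompatible over $n$ labels. To each $q=ab|cd\in Q$, written in a fixed order, assign the linear form
\[
\lambda_q(\delta)=\delta(ac)+\delta(bd)-\delta(ad)-\delta(bc)
\]
on the $\binom n2$-dimensional space of real functions on pairs. If $\delta_T$ is the path distance of a tree $T$, then $|\lambda_q(\delta_T)|$ is twice the number of edges common to $T[a,b]$ and $T[c,d]$. When $T$ is binary, these paths share an edge if they meet at all. In that case $\lambda_q(\delta_T)=0$ exactly when $T$ displays $q$.

For each $q\in Q$, choose a tree $T_q$ displaying $Q\setminus\{q\}$. We may take it to be binary, since resolving vertices keeps disjoint paths disjoint. It does not display $q$, so $\lambda_q$ is the only one of the forms that is nonzero at $\delta_{T_q}$. The forms are therefore linearly independent, and $|Q|\le\binom n2$. \qed
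\end{proof}

\section{Conclusion}

The quadratic bound of \cite{SVF12} follows from a conflict between two quartets and the fact that subdivision preserves minimal incompatibility. The same operation, started from other sets, reaches the asymptotic maximum for quartets. Each subdivision adds a state to the associated characters, so the method does not decide whether $f(r)$ exists for $4\le r\le7$, the cases left open in \cite{IJK}.

\begin{thebibliography}{99}
\bibitem{BFW} Bodlaender, H.L., Fellows, M.R., Warnow, T.J.: Two strikes against perfect phylogeny. In: ICALP 1992. LNCS, vol. 623, pp. 273--283. Springer (1992)
\bibitem{Buneman} Buneman, P.: The recovery of trees from measures of dissimilarity. In: Mathematics in the Archaeological and Historical Sciences, pp. 387--395. Edinburgh University Press (1971)
\bibitem{Dekker} Dekker, M.C.H.: Reconstruction methods for derivation trees. Master's thesis, Vrije Universiteit, Amsterdam (1986)
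\bibitem{Dowden} Dowden, C.: On the maximum size of minimal definitive quartet sets. arXiv:1101.5302
\bibitem{GKNA} Garber, D., Keller, C., Nissenbaum, O., Aviram, S.: On saturated triangulation-free convex geometric graphs. arXiv:2508.12789 (2025)
\bibitem{GHS} Gr\"unewald, S., Humphries, P.J., Semple, C.: Quartet compatibility and the quartet graph. Electron. J. Combin. 15, R103 (2008)
\bibitem{HabibTo} Habib, M., To, T.-H.: On a conjecture of compatibility of multi-states characters. arXiv:1105.1109 (2011)
\bibitem{IJK} van Iersel, L., Jones, M., Kelk, S.: A third strike against perfect phylogeny. Syst. Biol. 68(5), 814--827 (2019)
\bibitem{LGS} Lam, F., Gusfield, D., Sridhar, S.: Generalizing the splits equivalence theorem and four gamete condition: perfect phylogeny on three-state characters. SIAM J. Discrete Math. 25(3), 1144--1175 (2011)
\bibitem{Meacham} Meacham, C.A.: Theoretical and computational considerations of the compatibility of qualitative taxonomic characters. In: Numerical Taxonomy, pp. 304--314. Springer (1983)
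\bibitem{SempleSteel} Semple, C., Steel, M.: Phylogenetics. Oxford University Press (2003)
\bibitem{SVF12} Shutters, B., Vakati, S., Fern\'andez-Baca, D.: Improved lower bounds on the compatibility of multi-state characters. arXiv:1205.5779 (2012)
\bibitem{SVF13} Shutters, B., Vakati, S., Fern\'andez-Baca, D.: Incompatible quartets, triplets, and characters. Algorithms Mol. Biol. 8, 11 (2013)
\bibitem{Steel} Steel, M.: The complexity of reconstructing trees from qualitative characters and subtrees. J. Classification 9, 91--116 (1992)
\end{thebibliography}
\end{document}
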